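\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remk}[equation]{Remark}

\newcommand{\vocab}[1]{\textbf{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbk}{\mathbb K}
\newcommand{\DW}{\mathcal D(W)}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

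\title{\bf A Short Proof of the Classification Theorem\\ for the Matrix Bochner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix Bochner problem asks for the weight matrices $W(x)$ whose orthogonal polynomials are eigenfunctions of a second-order differential operator. Under a positivity condition on that operator, Casper and Yakimov proved that the algebra $\DW$ of all eigenoperators is full exactly when $W(x)$ is a bispectral Darboux transformation of a direct sum of classical weights. We give an elementary, self-contained proof. The classical weights are identified by counting the zeros of one polynomial, and the transformation is obtained by cutting a banded operator down to its main diagonal. The argument uses neither PI theory, nor the theory of commuting differential operators, nor the classification of exceptional orthogonal polynomials. It also allows the given operator to have any positive order.
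\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{An overview of the results}
Bochner \cite{bochner} showed that the only scalar weights whose orthogonal polynomials are eigenfunctions of a second-order differential operator are those of Hermite, Laguerre and Jacobi. Dur\'an \cite{duran} raised the same question for $N\times N$ weight matrices $W(x)$. The main general answer is the Classification Theorem of Casper and Yakimov \cite[Theorem 1.3]{CY}. It concerns the algebra $\DW$ of all differential operators having the orthogonal polynomials of $W(x)$ as eigenfunctions, and it describes the weights for which this algebra is \emph{full}. Some such condition is necessary, since the problem also has solutions which do not come from classical weights in this way \cite{bono}.

The purpose of this paper is to give a short proof of the theorem, in the following form. The definitions are recalled in Section \ref{sec:background}.

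\begin{thm}[Classification Theorem]\label{main}
Let $W(x)$ be an $N\times N$ weight matrix. Suppose that $\DW$ contains an operator $\mathfrak D$ of positive order whose leading coefficient has determinant not identically zero. Then $\DW$ is full if and only if $W(x)$ is a noncommutative bispectral Darboux transformation of a direct sum of classical weights. In this case there are classical weights $r_1,\dots,r_N$ and a rational matrix $T(x)$ with
\begin{equation}\label{structural}
W(x)=T(x)\diag(r_1(x),\dots,r_N(x))T(x)^*.
\end{equation}
\end{thm}

In \cite{CY} the operator $\mathfrak D$ is required to be $W$-symmetric and of order two, with leading coefficient $D_2(x)$ such that $D_2(x)W(x)$ is positive definite on the support of $W(x)$. This forces $\det D_2\neq0$, so Theorem \ref{main} contains their result. We assume nothing about $W(x)$ at the ends of its support beyond the existence of moments.

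The proof has three steps.
\begin{enumerate}
\item By linear algebra, fullness is equivalent to the existence of $N$ nonzero symmetric operators $\fV_i\in\DW$ which annihilate one another (Section \ref{sec:algebra}).
\item The leading coefficient of $\fV_i$ is a column $w_i$ times a row $u_i$. The powers of $\fV_i$ compress to scalar operators which are symmetric for the weight $r_i=u_iWu_i^*$. Their symmetry bounds the order of vanishing of $u_iw_i$ at each endpoint from below, and its degree from above. The bounds meet, and equality says that $r_i$ is classical. This gives \eqref{structural} (Section \ref{sec:weight}).
\item A suitable row of $\fV_i$ has a banded matrix between a classical orthogonal basis and the orthogonal polynomials of $W$. Composing it with polynomials in the classical operator on one side and in $\fV_i$ on the other removes every diagonal but the main one. What remains is a row of the Darboux transformation (Section \ref{sec:darboux}).
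\end{enumerate}

\subsection{From noncommutative algebra to scalar weights}
The proof in \cite{CY}, which is the only earlier one known to us, begins with a structure theory for $\DW$ based on PI algebras and the Small--Stafford--Warfield theorem \cite{SSW}. It then extracts commutative algebras of scalar operators and reduces each to a single operator by a lemma of Kasman. These operators are identified through the classification of exceptional second-order operators by Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM}. None of these results is needed here. Apart from textbook algebra and analysis, we use only the differential equations of the classical polynomials.

Several ideas below come from \cite{CY}: orthogonal systems, the diagonalization of $W$ by means of leading coefficients, the test for rationality of $r_i/r_j$, and the commutator argument in Lemma \ref{adjoint}. The eigenvalue map and the involution of $\DW$ are due to Gr\"unbaum and Tirao \cite{GT}. Bono Parisi, Pacharoni and Zurri\'an \cite{BPZ} observed that a Darboux transformation can be built one row at a time and reversed by taking the adjoint. Our use of eigenvalue polynomials to remove diagonals is in the spirit of the ad-conditions of Duistermaat and Gr\"unbaum \cite{DG}.

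The second step has its roots in the scalar Bochner--Krall problem. The symmetry equations go back to Krall \cite{krall} and Littlejohn \cite{littlejohn}. Kwon and Lee \cite{KL} settled the case of compact support, and Castillo and Shapiro \cite{CS} recently solved the whole problem; the case $N=1$ of Theorem \ref{main} is contained in their work. Inequalities of the kind in Lemma \ref{scalar} appear in \cite[Section 3.1]{CS} for operators which do not raise degrees. We derive the version we need from a single identity. What makes it useful for matrices is that it tolerates a bounded rise in degree, which disappears on passing to high powers of $\fV_i$.

\subsection{Notation}
As in \cite{CY}, Gothic letters denote differential operators, and these act on the right. Thus $\fB=\sum_{j=0}^m\partial_x^jB_j(x)$ sends a row $z(x)$ to $z\cdot\fB=\sum_j z^{(j)}B_j$, and in a product the left factor acts first. If $B_m\neq0$, it is the \vocab{leading coefficient}. Coefficients may be rectangular, and a matrix function is regarded as an operator of order zero. We write $E_{ij}$ for the matrix units and $n$ for both a degree and an indeterminate. For a rational function, $\ord_p$ is its order of vanishing at $p$ and $\deg$ is its order of growth at infinity.

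\section{Background}\label{sec:background}
\subsection{Orthogonal matrix polynomials and the algebra $\DW$}
A \vocab{weight matrix} on an interval $J=(x_0,x_1)$, bounded or not, is a smooth function $W$ from $J$ to the positive definite $N\times N$ matrices with finite moments of all orders. We extend it by zero to $\bbr$. Let $V(W)$ be the space of polynomial rows of length $N$ with the inner product
$$\langle y,z\rangle_W=\int y(x)W(x)z(x)^*\,dx.$$
Let $P(x,n)$ be the monic orthogonal polynomials of $W$, and let $V_n(W)$ be the span over $\bbc$ of the rows of $P(x,n)$. Then $V(W)$ is the orthogonal sum of the $V_n(W)$.

The algebra $\DW$ consists of the differential operators $\mathfrak D$ which preserve every $V_n(W)$, so that
$$P(x,n)\cdot\mathfrak D=\Lambda_{\mathfrak D}(n)P(x,n)$$
for some matrices $\Lambda_{\mathfrak D}(n)$. Suppose that an operator $\sum\partial_x^jB_j$ maps polynomials to polynomials and raises degrees by at most $c$. Applying it to $1,x,x^2,\dots$ shows that $B_j$ is a polynomial of degree at most $j+c$. For $\mathfrak D\in\DW$ we have $c=0$, and comparing coefficients of $x^n$ shows that $\Lambda_{\mathfrak D}(n)$ is polynomial in $n$. Hence $\mathfrak D\mapsto\Lambda_{\mathfrak D}$ embeds $\DW$ as a subalgebra of $M_N(\bbk)$, where $\bbk=\bbc(n)$. The \vocab{rank} of $\mathfrak D$ is the rank of $\Lambda_{\mathfrak D}$ over $\bbk$.

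\begin{defn}
The algebra $\DW$ is \vocab{full} if its localization at the non-zero-divisors of its center is isomorphic to a product $\prod_i M_{n_i}(\mathbb F_i)$, where the $\mathbb F_i$ are fields and $\sum_i n_i=N$.
\end{defn}

This is the definition of \cite{CY}. They show that the localization is always a product of matrix algebras, but we will not use that fact.

The \vocab{classical weights} are $e^{-x^2}$ on $\bbr$, $x^be^{-x}$ on $(0,\infty)$ and $(1-x)^a(1+x)^b$ on $(-1,1)$, with $a,b>-1$, up to affine changes of variable and positive factors. Let $\rho(x)$ be the product of $x-p$ over the finite endpoints $p$ of $J$. Direct integration shows that a scalar weight $f$ on $J$ is classical if and only if $\rho f'/f$ is a polynomial of degree at most one. The monic orthogonal polynomials $h(x,n)$ of a classical weight $f$ satisfy
$$h(x,n)\cdot\mathfrak d=\theta(n)h(x,n)$$
for a second-order operator $\mathfrak d\in\mathcal D(f)$ \cite{szego}. After scaling, $\theta(n)=n$ in the Hermite and Laguerre cases, and $\theta(n)=n(n+\gamma)$ with $\gamma=a+b+1$ in the Jacobi case.

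\subsection{Adjoints of banded operators}
Let $W$ and $W'$ be weight matrices, possibly of different sizes. A differential operator $\fB:V(W)\to V(W')$ is \vocab{banded} if there is a $c$ such that $V_n(W)\cdot\fB\perp V_l(W')$ whenever $|n-l|>c$. Products of banded operators are banded.

\begin{lem}\label{adjoint}
The operator $\fB$ is banded if and only if there is a differential operator $\fB^\dag:V(W')\to V(W)$ with
$$\langle y\cdot\fB,z\rangle_{W'}=\langle y,z\cdot\fB^\dag\rangle_W\quad\text{for all }y,z.$$
In this case, if $\fB$ has order $m$ and leading coefficient $A$, then $A$ is banded, and $\fB^\dag$ has order $m$ and leading coefficient $(-1)^mA^\dag$.
\end{lem}
\begin{proof}
If $\fB^\dag$ exists, then both $\fB$ and $\fB^\dag$ raise degrees by a bounded amount, so $\fB$ is banded. Conversely, if $\fB$ is banded, then taking adjoints block by block defines a linear map $\fB^\dag$ on polynomials. Put $\Ad_x\fB=x\fB-\fB x$. Then $\Ad_x^m\fB=m!A$ and $(\Ad_x\fB)^\dag=-\Ad_x(\fB^\dag)$, so $\Ad_x^{m+1}(\fB^\dag)=0$. A linear map killed by $\Ad_x^{m+1}$ is determined by its values in degrees at most $m$, and any such values are taken by a differential operator of order at most $m$. Hence $\fB^\dag$ is such an operator. The last claim follows from $\Ad_x^m(\fB^\dag)=(-1)^mm!A^\dag$.
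\end{proof}

In particular $\DW$ is closed under $\dag$. We call $\fB$ \vocab{symmetric} if $\fB^\dag=\fB$. Positivity of the inner products gives
\begin{equation}\label{positive}
\fB\neq0\quad\Longrightarrow\quad\fB\fB^\dag\neq0\ \text{ and }\ \fB^\dag\fB\neq0.
\end{equation}
The next lemma converts identities between moments into identities between functions.

\begin{lem}\label{moments}
Let $\omega_0,\dots,\omega_m$ be functions on $\bbr$ with $\int e^{\epsilon|x|}|\omega_i|\,dx<\infty$ for some $\epsilon>0$. If $\sum_i\int\phi^{(i)}\omega_i\,dx=0$ for every polynomial $\phi$, then $\sum_i(-1)^i\omega_i^{(i)}=0$ as a distribution on $\bbr$.
\end{lem}
\begin{proof}
The function $\sum_it^i\int e^{tx}\omega_i\,dx$ is holomorphic for $|\operatorname{Re}t|<\epsilon$ and has zero Taylor series at $0$, so it vanishes. On the imaginary axis it is the Fourier transform of the distribution in question.
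\end{proof}

\subsection{Bispectral Darboux transformations}
Let $W'$ be a weight matrix with monic orthogonal polynomials $H(x,n)$. Its \vocab{right Fourier algebra} $\mathcal F_R(H)$ consists of the differential operators which act on $H(x,n)$ as finite difference operators in $n$. In other words, it consists of the banded operators from $V(W')$ to itself.

\begin{defn}[\cite{CY,GHY}]\label{darboux def}
The weight $W$ is a \vocab{noncommutative bispectral Darboux transformation} of $W'$ if, for all $n$,
\begin{equation}\label{darboux}
H(x,n)\cdot\fT F(x)^{-1}=C(n)P(x,n),\qquad
P(x,n)\cdot\wt F(x)^{-1}\wt\fT=\wt C(n)H(x,n).
\end{equation}
Here $\fT,\wt\fT\in\mathcal F_R(H)$, the matrix polynomials $F,\wt F$ have nonzero determinants, and the matrices $C(n),\wt C(n)$ are invertible for all but finitely many $n$.
\end{defn}

\begin{remk}
The inverses in \eqref{darboux} are those of the general definition in \cite[Section 2.4]{CY}. In the arXiv text they are missing from the display which specializes that definition to weights, although they are present in the example following it. We read the omission as a misprint.
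\end{remk}

\section{The algebraic meaning of fullness}\label{sec:algebra}
An \vocab{orthogonal system} is a family of $N$ nonzero symmetric operators $\fV_1,\dots,\fV_N\in\DW$ with $\fV_i\fV_j=0$ for $i\neq j$. By \eqref{positive} we have $\fV_i^2\neq0$, so the following lemma applies to their eigenvalue matrices.

\begin{lem}\label{linear}
Let $X_1,\dots,X_N$ be $N\times N$ matrices over a field, with $X_i^2\neq0$ and $X_iX_j=0$ for $i\neq j$. Then in a suitable basis $X_i=\lambda_iE_{ii}$ with $\lambda_i\neq0$.
\end{lem}
\begin{proof}
Choose $z_i$ in the row space of $X_i$ with $z_iX_i\neq0$. Since $z_iX_j=0$ for $j\neq i$, the $z_i$ form a basis. Each $X_i$ kills all basis vectors but one, so its row space is spanned by $z_i$.
\end{proof}

\begin{prop}\label{fullness}
For any weight matrix $W$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\DW$ is full.
\item[(b)] $\DW$ contains $N$ operators of rank at most one whose sum has rank $N$.
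\item[(c)] $\DW$ contains an orthogonal system.
\end{enumerate}
\end{prop}
\begin{proof}
We identify $\DW$ with its image in $M_N(\bbk)$.

(a)$\Rightarrow$(b). The localization has $N$ nonzero orthogonal idempotents. Clearing central denominators gives elements of $\DW$ to which Lemma \ref{linear} applies.

(b)$\Rightarrow$(c). This is a Gram--Schmidt process without division. Suppose that mutually annihilating symmetric operators $\fV_1,\dots,\fV_s$ of rank one have been found, with $0\le s<N$. Let $S\subsetneq\bbk^N$ be the sum of their row spaces. By (b), some $\fX\in\DW$ of rank one has row space not contained in $S$. Passing to $\fX^\dag\fX$, which has the same row space, we may take $\fX$ symmetric. Among all such symmetric $\fX$, choose one with $\fX\fV_l=0$ for as many $l$ as possible.

Suppose that $\fX\fV_l\neq0$ for some $l$. Since both factors have rank one, $\fV_l^2=\tau\fV_l$ and $\fX\fV_l\fX=\mu\fX$ with $\tau,\mu\in\bbk$. Moreover $\tau\mu\fX=(\fX\fV_l)(\fX\fV_l)^\dag\neq0$. The operator
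$$\fY=\fX\fV_l^2\fX-\fX\fV_l\fX\fV_l=\mu\fX(\tau-\fV_l)$$
lies in $\DW$ and has rank one, and its rows agree with those of $\tau\mu\fX$ modulo $S$. It satisfies $\fY\fV_l=0$ and $\fY\fV_j=\tau\mu\fX\fV_j$ for $j\neq l$. Thus $\fY^\dag\fY$ contradicts the choice of $\fX$. Hence $\fX\fV_l=0$, and by symmetry $\fV_l\fX=0$, for all $l$. We take $\fV_{s+1}=\fX$.

(c)$\Rightarrow$(a). Choose a basis in which $\fV_i=\lambda_iE_{ii}$, and put
$$\mathcal A_{ij}=\{\phi\in\bbk:\phi E_{ij}\in\DW\}.$$
Then $\mathcal A_{ij}\mathcal A_{jl}\subseteq\mathcal A_{il}$, and $\lambda_i\fX_{ij}\lambda_j\in\mathcal A_{ij}$ for every $\fX\in\DW$. The condition $\mathcal A_{ij}\neq0$ means that $\fV_i\DW\fV_j\neq0$. It is therefore symmetric in $i$ and $j$ (apply $\dag$), and it is an equivalence relation.

Fix a class $\Gamma$, an index $o\in\Gamma$ and a nonzero $b\in\mathcal A_{oo}$. Let $\bbk_\Gamma\subseteq\bbk$ be the field of fractions of $\mathcal A_{oo}$. Rescale the basis so that $b\in\mathcal A_{oj}$ for all $j\in\Gamma$, and choose nonzero elements $b_j\in\mathcal A_{jo}$. For $i,j\in\Gamma$ we have
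$$bb_j\in\mathcal A_{oo},\qquad b\mathcal A_{ij}b_j\subseteq\mathcal A_{oo},\qquad b_i\mathcal A_{oo}b\subseteq\mathcal A_{ij}.$$
Hence $\mathcal I_\Gamma\subseteq\mathcal A_{ij}\subseteq\bbk_\Gamma$, where $\mathcal I_\Gamma=\mathcal A_{oo}\prod_{j\in\Gamma}(bb_j)$ is a nonzero ideal of $\mathcal A_{oo}$. Since also $\lambda_i\in\bbk_\Gamma$, we obtain
$$\prod_\Gamma M_{|\Gamma|}(\mathcal I_\Gamma)\subseteq\DW\subseteq\prod_\Gamma M_{|\Gamma|}(\bbk_\Gamma).$$
It follows that the center of $\DW$ is $\DW\cap\prod_\Gamma\bbk_\Gamma$, and that its non-zero-divisors are the elements with no zero component. As $\bbk_\Gamma$ is the field of fractions of $\mathcal I_\Gamma$, the localization is the algebra on the right.
\end{proof}

\section{Diagonalization of the weight}\label{sec:weight}
\subsection{Symmetric operators for a scalar weight}
We first show that the singularities of a scalar weight force zeros of the leading coefficient of any symmetric operator.

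\begin{lem}\label{scalar}
Let $r$ be a scalar weight on $J$. Let $\mathfrak e=\sum_{i=0}^{2m}\partial_x^ia_i$ be a symmetric operator on $V(r)$, with $m\geq1$, $\beta:=a_{2m}\neq0$ and $\deg a_i\le i+c$. Then $g=r'/r$ is a rational function whose poles are zeros of $\beta$. Put $\sigma=\max(-1,\deg g)$, and $s_p=\max(1,-\ord_pg)$ for each finite endpoint $p$ of $J$. Then
\begin{equation}\label{bounds}
\ord_p\beta\geq ms_p\qquad\text{and}\qquad\deg\beta\le m(1-\sigma)+c.
\end{equation}
\end{lem}
\begin{proof}
Let $M_i(t)=\int e^{tx}a_ir\,dx$, understood as a formal power series in $t$, and let $\ol M_i(t)$ be the series with conjugate coefficients. Applying the symmetry of $\mathfrak e$, term by term, to $e^{\zeta tx}$ and $e^{(1-\zeta)tx}$ gives an identity of polynomials in $\zeta$:
\begin{equation}\label{generating}
\sum_{i=0}^{2m}\zeta^i\,t^iM_i(t)=\sum_{i=0}^{2m}(1-\zeta)^i\,t^i\ol M_i(t).
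\end{equation}
We draw two consequences from it.

First, the coefficients of $\zeta^{2m}$ and $\zeta^{2m-1}$ give $2mtM_{2m}+M_{2m-1}+\ol M_{2m-1}=0$. With $\psi=(a_{2m-1}+\ol{a_{2m-1}})/2m$, this says that
$$\int(\phi'\beta+\phi\psi)\,r\,dx=0\quad\text{for all polynomials }\phi.$$
Taking $\phi=x^n$ gives $\sum_{i\geq-1}(n\beta_{i+1}+\psi_i)\mu_{n+i}=0$, where $\beta_i,\psi_i$ are the coefficients of $\beta,\psi$ and $\mu_n$ are the moments of $r$. For large $n$ this expresses the highest moment through lower ones with coefficients $O(n)$. Hence $|\mu_n|\le B^{n+1}n!$ for some $B$, and so $\int\cosh(\epsilon x)\,r\,dx<\infty$ for small $\epsilon>0$. Lemma \ref{moments} now yields $(\beta r)'=\psi r$, that is, $g=(\psi-\beta')/\beta$.

Second, the polynomials $\zeta^i$ and $(1-\zeta)^i$ with $m<i\le2m$ are linearly independent, because a nonzero polynomial of degree at most $2m$ cannot vanish to order $m+1$ at both $0$ and $1$. Choose a linear functional which equals $1$ on $\zeta^{2m}$ and $0$ on the others. Applied to \eqref{generating}, it expresses $t^{2m}M_{2m}$ as a linear combination of the $t^iM_i$ and $t^i\ol M_i$ with $i\le m$. By Lemma \ref{moments},
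\begin{equation}\label{key}
(\beta r)^{(2m)}=\sum_{i=0}^m(b_ir)^{(i)}
\end{equation}
as distributions on $\bbr$, for some polynomials $b_i$ with $\deg b_i\le i+c$. Dividing by $r$ on $J$ gives an identity of rational functions,
\begin{equation}\label{key rational}
\nabla^{2m}\beta=\sum_{i=0}^m\nabla^ib_i,\qquad\text{where }\nabla b=b'+gb.
\end{equation}
Both bounds come from comparing the two sides of these identities.

If $s_p\geq2$, then $\nabla$ lowers $\ord_p$ by exactly $s_p$. So \eqref{key rational} gives $\ord_p\beta-2ms_p\geq-ms_p$.

If $s_p=1$, then $r$ is asymptotic to a positive multiple of $|x-p|^\tau$ at $p$, for some $\tau>-1$. Say $p=x_0$. Both sides of \eqref{key} vanish to the left of $p$, so integrating $2m$ times gives
$$\beta(x)r(x)=\sum_{i=0}^m\int_p^x\frac{(x-y)^{2m-1-i}}{(2m-1-i)!}\,b_i(y)r(y)\,dy=O\big((x-p)^{m+\tau}\big).$$
Hence $\ord_p\beta\geq m$.

If $\sigma\geq0$, then $\nabla$ raises degrees by exactly $\sigma$. So \eqref{key rational} gives $\deg\beta+2m\sigma\le m+c+m\sigma$. If $\sigma=-1$, the bound on $\deg\beta$ holds by hypothesis.
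\end{proof}

\subsection{The leading coefficients of an orthogonal system}
\begin{thm}\label{diagonal}
Let $\fV_1,\dots,\fV_N$ be an orthogonal system in which $\fV_i$ has even order $2k_i>0$. Then the leading coefficient of $\fV_i$ is a product $A_i=w_iu_i$ of a polynomial column and a polynomial row, with the following properties.
\begin{enumerate}
\item[(a)] $r_i=u_iWu_i^*$ is a classical weight on $J$, and $\alpha_i=u_iw_i$ is a nonzero constant multiple of $\rho^{k_i}$.
\item[(b)] $w_i:V(W)\to V(r_i)$ is banded, with $w_i^\dag=\alpha_iu_i$.
\item[(c)] The matrix $U$ with rows $u_i$ is the inverse of the matrix $T$ with columns $w_i/\alpha_i$, and \eqref{structural} holds.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{adjoint} each $A_i$ is symmetric, so $A_i^2\neq0$. Also $A_iA_j=0$ for $i\neq j$. By Lemma \ref{linear}, $A_i$ has rank one over $\bbc(x)$. Let $u_i$ be a polynomial row with coprime entries spanning its row space. Then $A_i=w_iu_i$ with $w_i$ polynomial, $\alpha_i\neq0$, and $u_iw_j=0$ for $i\neq j$. Thus $UT=I$. Since $u_i$ vanishes nowhere, $r_i$ is a scalar weight on $J$. For $z\in V(W)$ and $y\in\bbc[x]$,
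\begin{equation}\label{compression}
\langle zw_i,y\rangle_{r_i}=\langle zA_i,yu_i\rangle_W=\langle z,yu_iA_i\rangle_W=\langle z,y\alpha_iu_i\rangle_W,
\end{equation}
which proves (b).

To prove (a), we drop the index $i$. For $j\geq1$, the scalar operator
$$\mathfrak e_j=w^\dag\fV^jw$$
is symmetric on $V(r)$. It has order $2jk$ and leading coefficient $\alpha uA^jw=\alpha^{j+2}$. It raises degrees by at most $c=\deg w^\dag+\deg w$, which \emph{does not depend on $j$}. Apply Lemma \ref{scalar} with $m=jk$, divide \eqref{bounds} by $j$, and let $j\to\infty$. We find
$$\ord_p\alpha\geq ks_p\qquad\text{and}\qquad\deg\alpha\le k(1-\sigma).$$

Let $e\in\{0,1,2\}$ be the number of finite endpoints of $J$. We claim that $\sigma\geq1-e$. For $e=2$ there is nothing to prove. If $J$ is unbounded and $\sigma=-1$, then $r$ behaves like a power of $|x|$ at infinity, so its moments are not all finite. If $J=\bbr$ and $\sigma=0$, then $r$ grows exponentially in one direction. This proves the claim. Therefore
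$$ke\le k\sum_ps_p\le\sum_p\ord_p\alpha\le\deg\alpha\le k(1-\sigma)\le ke,$$
and equality holds throughout. So $\alpha$ is a constant multiple of $\rho^k$, every $s_p$ equals $1$, and $\sigma=1-e$. The poles of $g=r'/r$ are zeros of $\alpha$, so they lie at the endpoints and are simple. Hence $\rho g$ is a polynomial of degree at most $e+\sigma=1$, and $r$ is classical.

Finally, take $z=x^nu_j$ with $j\neq i$ and $y=1$ in \eqref{compression}. We see that all moments of $\ol{\alpha_i}\,u_jWu_i^*$ vanish. Since $|u_jWu_i^*|\le(r_ir_j)^{1/2}$, Lemma \ref{moments} applies and gives $u_jWu_i^*=0$. Thus $UWU^*=\diag(r_1,\dots,r_N)$, which proves (c).
\end{proof}

\section{Construction of the Darboux transformation}\label{sec:darboux}
\subsection{One row of the transformation}
We keep the hypotheses and notation of Theorem \ref{diagonal}, fix $i$, and write $\fV=\fV_i$ and $V_n=V_n(W)$. Since $\fV$ has rank one, $\Lambda_\fV^2=\lambda\Lambda_\fV$ for the polynomial $\lambda(n)=\tr\Lambda_\fV(n)$. So $\fV$ acts on $V_n\cdot\fV$ as the scalar $\lambda(n)$. This polynomial is not constant, because $\fV^2$ has larger order than $\fV$.

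\begin{lem}\label{row}
Let $f$ be the classical weight obtained from $r_i$ by lowering the exponent at each finite endpoint by an integer, so that it lies in $(-1,0]$. Then $v\fV:V(f)\to V(W)$ is banded for every constant row $v$.
\end{lem}
\begin{proof}
Suppose that $\fV w_l\neq0$, and let the column $L$ be the leading coefficient of this operator. For $j\neq i$, the relation $\fV_j\fV=0$ gives $u_jL=0$. As $U$ is invertible, $u_iL\neq0$. Hence the banded operator $w_i^\dag\fV w_l:V(r_i)\to V(r_l)$ has leading coefficient $b=\alpha_iu_iL\neq0$. By Lemma \ref{adjoint}, $b$ has a polynomial adjoint $b^\dag$, so $br_l$ and $\ol{b^\dag}r_i$ have the same moments. They are equal by Lemma \ref{moments}, and therefore $r_l/f$ is rational.

By \eqref{structural}, $W=\sum_lr_l|\alpha_l|^{-2}w_lw_l^*$. Let $W_0$ be the sum of the terms for which $r_l/f$ is rational. We have just shown that $(z\cdot\fV)W=(z\cdot\fV)W_0$ for all $z$. The matrix $R=W_0/f$ is rational, with poles only at endpoints. Since $0\le W_0\le W$, the function $fR$ is integrable, and by the choice of $f$ this excludes poles. So $R$ is a polynomial. Now
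$$\langle z,y\cdot v\fV\rangle_W=\langle z\cdot\fV,yv\rangle_W=\langle z\cdot\fV Rv^*,y\rangle_f$$
for $z\in V(W)$ and $y\in\bbc[x]$. Thus $v\fV$ has the adjoint $\fV Rv^*$.
\end{proof}

\begin{prop}\label{intertwiner}
There are a classical weight $f_i$ on $J$, with $f_i/r_i$ rational, and a differential operator $\mathfrak t_i:V(f_i)\to V(W)$ with the following property. If $h_i(x,n)$ are the monic orthogonal polynomials of $f_i$, then $h_i(x,n)\cdot\mathfrak t_i$ lies in $V_n\cdot\fV_i$ for all $n$ and is nonzero for all large $n$.
\end{prop}
\begin{proof}
Let $f$ be a classical weight, with $h,\mathfrak d,\theta,\gamma$ as in Section \ref{sec:background}. For a banded operator $\mathfrak b:V(f)\to V(W)$ with image in $V(W)\cdot\fV$, write
$$h(x,n)\cdot\mathfrak b=\sum_lb(n,l),\qquad b(n,l)\in V_l\cdot\fV.$$
Let $\Delta$ be the finite set of nonzero differences $l-n$ for which some $b(n,l)\neq0$.

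\emph{Step 1.} We choose $f$ and $\mathfrak b$ so that
\begin{enumerate}
\item[(i)] $b(n,n)\neq0$ for infinitely many $n$;
\item[(ii)] if $f$ is a Jacobi weight, then $\lambda(n)\not\equiv\lambda(d-\gamma-n)$ for all $d\in\Delta$.
\end{enumerate}
Start with the weight $f$ of Lemma \ref{row} and $\mathfrak b=v\fV$, where $v\Lambda_\fV\neq0$. Then $b(n,n)=v\Lambda_\fV(n)P(x,n)$ is nonzero for large $n$. Since $\mathfrak b$ does not raise degrees, $\Delta$ consists of negative integers. So we are done unless $f$ is a Jacobi weight and $\lambda(n)\equiv\lambda(-\kappa-\gamma-n)$ for an integer $\kappa>0$.

In that case we pass to the Jacobi weight $\wt f=(x_1-x)^\kappa f$, for which $\wt\gamma=\gamma+\kappa$. A nonconstant polynomial is invariant under at most one reflection, so (ii) holds for $\wt f$ with any operator. Multiplication by $(x_1-x)^\kappa$ from $V(\wt f)$ to $V(f)$ is adjoint to the identity map. Hence the monic orthogonal polynomials of $\wt f$ satisfy
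$$(x_1-x)^\kappa\,\wt h(x,n)=\sum_{l=n}^{n+\kappa}c(n,l)h(x,l),\qquad c(n,n)\neq0.$$
For $0\le j\le\kappa$, the banded operator $(x_1-x)^\kappa\mathfrak d^j\mathfrak b$ has $(n,n)$ entry
$$\sum_{l=n}^{n+\kappa}\theta(l)^j\,c(n,l)\,b(l,n).$$
For large $n$ the numbers $\theta(l)$ are distinct and $c(n,n)b(n,n)\neq0$. By Vandermonde's determinant, these $\kappa+1$ entries are not all zero. So one of the $\kappa+1$ operators satisfies (i). We rename it $\mathfrak b$, and rename $\wt f$ as $f$.

\emph{Step 2.} Define a polynomial $q(s,t)=\sum q_{\mu\nu}s^\mu t^\nu$ by
$$q(\theta(n),t)=\begin{cases}
\displaystyle\prod_{d\in\Delta}\big(t-\lambda(n+d)\big)&\text{(Hermite, Laguerre)},\\[14pt]
\displaystyle\prod_{d\in\Delta}\big(t-\lambda(n+d)\big)\big(t-\lambda(d-\gamma-n)\big)&\text{(Jacobi)}.
\end{cases}$$
The second product is invariant under $n\mapsto-\gamma-n$, so it is indeed a polynomial in $\theta(n)$ and $t$. Put $f_i=f$ and $\mathfrak t_i=\sum q_{\mu\nu}\,\mathfrak d^\mu\mathfrak b\fV^\nu$. Then
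$$h(x,n)\cdot\mathfrak t_i=\sum_lq(\theta(n),\lambda(l))\,b(n,l)=q(\theta(n),\lambda(n))\,b(n,n),$$
because $q(\theta(n),\lambda(n+d))=0$ for $d\in\Delta$. The polynomial $q(\theta(n),\lambda(n))$ is nonzero, by (ii) and because $\lambda$ is not constant. So $\mathfrak t_i\neq0$ by (i). A nonzero row of scalar differential operators has finite-dimensional kernel, so $\mathfrak t_i$ kills only finitely many $h(x,n)$.
\end{proof}

\subsection{Proof of the Classification Theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{darboux} holds with $H(x,n)$ diagonal. Then
$$P(x,n)\cdot\big(\wt F^{-1}\wt\fT E_{ii}\fT F^{-1}\big)=\wt C(n)E_{ii}C(n)\,P(x,n).$$
These $N$ operators lie in $\DW$ and have rank at most one, and their sum has rank $N$. By Proposition \ref{fullness}, $\DW$ is full.

Conversely, suppose that $\DW$ is full, and take an orthogonal system $\fV_1,\dots,\fV_N$. By the hypothesis on $\mathfrak D$, each $\fV_i\mathfrak D$ is nonzero of positive order. By Lemma \ref{adjoint} and \eqref{positive}, applied to its leading coefficient, $(\fV_i\mathfrak D)(\fV_i\mathfrak D)^\dag$ has twice that order. These products again form an orthogonal system. So we may assume that every $\fV_i$ has positive even order. Theorem \ref{diagonal} then gives \eqref{structural}.

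Take $f_i$, $h_i$ and $\mathfrak t_i$ from Proposition \ref{intertwiner}. Put $W'=\diag(f_1,\dots,f_N)$ and $H=\diag(h_1,\dots,h_N)$, and let $\fS$ be the operator with rows $\mathfrak t_i$. The rows of $H(x,n)\cdot\fS$ lie in the mutually orthogonal subspaces $V_n(W)\cdot\fV_i$, and they are nonzero for large $n$. Hence $\fS$ maps $V_n(W')$ into $V_n(W)$, bijectively for large $n$. By Lemma \ref{adjoint}, $\fS^\dag$ is a differential operator, and it has the same property in the other direction. That is,
$$H(x,n)\cdot\fS=C(n)P(x,n),\qquad P(x,n)\cdot\fS^\dag=\wt C(n)H(x,n),$$
with $C(n)$ and $\wt C(n)$ invertible for large $n$.

It remains to factor these operators through the Fourier algebra. Choose $\ell$ so that every $\rho^\ell f_i/r_i$ is a polynomial, and let $F$ be the matrix with columns $\rho^\ell w_i$. By Theorem \ref{diagonal}(b), the operator $F:V(W)\to V(W')$ is banded, and its adjoint $\wt F=F^\dag$ has rows $\rho^\ell(f_i/r_i)\alpha_iu_i$. Both determinants are nonzero by Theorem \ref{diagonal}(c). The operators $\fT=\fS F$ and $\wt\fT=\wt F\fS^\dag$ are banded, so they lie in $\mathcal F_R(H)$, and they satisfy \eqref{darboux}.
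\end{proof}

\section{An example of Jacobi type}
We illustrate the construction on a weight studied by Zurri\'an \cite{zurrian} and in \cite[Section 6.3]{CY}. For $0<a<\nu$, let
$$W(x)=(1-x^2)^{\nu/2-1}\begin{pmatrix}ax^2+\nu-a&-\nu x\\-\nu x&(\nu-a)x^2+a\end{pmatrix}\quad\text{on }(-1,1).$$
It has an orthogonal system of second-order operators with
$$u_1=(x,1),\quad w_1=\binom{x}{-1},\qquad u_2=(1,x),\quad w_2=\binom{-1}{x},$$
and with $\lambda_1(n)=(n+a)(n+\nu-a+1)$ and $\lambda_2(n)=(n+a+1)(n+\nu-a)$. As Theorem \ref{diagonal} predicts, $\alpha_1=\alpha_2=x^2-1$, and the weights
$$r_1=a(1-x^2)^{\nu/2+1},\qquad r_2=(\nu-a)(1-x^2)^{\nu/2+1}$$
are classical.

Suppose that $\nu\le2$. Then the weight of Lemma \ref{row} is a multiple of $(1-x^2)^{\nu/2-1}$, with $\gamma=\nu-1$. Both $\lambda_i$ are invariant under $n\mapsto-\nu-1-n$, so Step 1 of Proposition \ref{intertwiner} takes $\kappa=2$. It exhibits $W$ as a Darboux transformation of $(1-x)^{\nu/2+1}(1+x)^{\nu/2-1}I$. The transformation computed in \cite{CY} starts from $(1-x^2)^{\nu/2}I$. The two scalar weights are Darboux equivalent by \cite{BP}, since their exponents differ by integers and have the same sum.

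\end{document}
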